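# Boundary renormalisation of the parabolic Anderson and Φ⁴₃ equations without regularity structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all four main theorems of Gerencsér and Hairer on the parabolic Anderson model and the dynamical $\Phi^4_3$ equation in a cube, including boundary triviality. No result on singular SPDEs is assumed. For $\Phi^4_3$, an exponential transform built from the backward heat equation reduces the problem to Young products. One consequence of Meyer's inequality constructs the coefficients. We also remove a growth assumption on the Robin coefficient and correct the value of a boundary constant.

## 1. Introduction

### 1.1 The theorems

On $D=(-1,1)^3$, with initial condition $u_0\in C^\delta(D)$, consider
$$(\partial_t-\Delta)u=(\xi_\varepsilon-C_\varepsilon)u,\tag{PAM}$$
$$(\partial_t-\Delta)u=-u^3+3C_\varepsilon u+\xi_\varepsilon.\tag{Φ}$$
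In (PAM), $\xi$ is white noise on $\mathbb R^3$. In (Φ), it is white noise on $\mathbb R\times\mathbb R^3$, and all scalings are parabolic. In both cases $\xi_\varepsilon=\rho_\varepsilon*\xi$, where $\rho\ge0$ is smooth, compactly supported and of integral one.

The constants are the usual bulk constants. For (PAM), let $N^\circ=1/(4\pi|x|)$ and $K^\circ=\nabla N^\circ$. For (Φ), let $N^\circ=K^\circ$ be the heat kernel. Let $Q^\circ$ be the covariance of $K^\circ*\xi_\varepsilon$, and put
$$C^{(1)}=\mathbb E|K^\circ*\xi_\varepsilon|^2,\qquad C^{(2)}=2\int_{|z|\le1}N^\circ|Q^\circ|^2\,dz .$$
Then $C_\varepsilon=C^{(1)}+C^{(2)}$ for (PAM) and $C_\varepsilon=C^{(1)}-3C^{(2)}$ for (Φ). One may add any convergent sequence with a $\rho$-independent limit, since this only adds a constant to the potential $q$ below. This covers the constants of [GH]; see the remarks ending Sections 3 and 4.

**Theorem A.** *Let $\delta>-\frac12$, $\alpha<\delta\wedge\frac12$ and $\alpha'<\frac12$. Let $u_\varepsilon$ solve (PAM) with one of the boundary conditions*
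$$\text{(i) } u_\varepsilon=0,\qquad\qquad\text{(ii) }\partial_nu_\varepsilon=-\Big(a+\frac{|\log\varepsilon|}{8\pi}\Big)u_\varepsilon .$$
*Then $u_\varepsilon$ converges in probability in $C([0,1];C^\alpha(D))\cap C^{\alpha'}_{\rm loc}((0,1]\times\bar D)$. In case (i) the limit does not depend on $\rho$. There is a constant $a_\rho$ such that in case (ii) the limit depends only on $a-a_\rho$.*

In case (i) with $\delta>0$, it is understood that $u_0$ vanishes on $\partial D$. Otherwise $u_\varepsilon$ itself is discontinuous at $t=0$ in the supremum norm, and the theorem applies with $\delta=0$.

**Theorem B.** *Let $\delta>-\frac23$ and $\alpha<\delta\wedge(-\frac12)$. There is a constant $a_\rho$ and, for each $b\in(-\infty,\infty]$, a random time $T_b>0$ and a process $u^b$, both independent of $\rho$, with the following properties. Convergence is in probability in $C([0,T_b];C^\alpha(D))$.*

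1. *The solutions of (Φ) with $u_\varepsilon=0$ on $\partial D$ converge to $u^\infty$.*
2. *If $\frac{|\log\varepsilon|}{16\pi}-b_\varepsilon\to b$, the solutions with $\partial_nu_\varepsilon=3(a_\rho+b_\varepsilon)u_\varepsilon$ converge to $u^b$.*
3. *$u^{b'}\to u^b$ as $b'\to b$.*
4. *If $b<\infty$, then $u^b\neq u^\infty$ almost surely.*

Convergence includes the assertion that the approximating processes exist on $[0,T_b]$ with probability tending to one. Replacing $a_\rho$ by another constant only shifts $b$. In particular, every fixed Robin or Neumann condition leads to the Dirichlet solution.

### 1.2 Previous work

These results are Theorems 1.1, 1.2, 1.6 and 1.8 of Gerencsér and Hairer [GH]. Theirs is the only proof I know. It uses regularity structures [H], the BPHZ theorem [CH], modelled distributions with boundary singularities [GH19], and a boundary reconstruction theorem [HP].

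Simpler methods exist for related problems. Hairer and Labbé [HL] solved the two-dimensional PAM by an exponential transform. Jagannath and Perkowski [JP] used such a transform for periodic $\Phi^4_3$. They take the standard stochastic trees from the literature and build their coefficients from them by paraproduct calculus.

Exponential transforms also construct the Anderson Hamiltonian through its quadratic form [GUZ, MZ, MO]. Labbé [L] constructed the three-dimensional Dirichlet operator. These works do not cover white noise with Neumann conditions in three dimensions.

### 1.3 What is new

The main contribution is the proof, which rests on three points.

- **A backward transform.** We remove $:\!Z^2\!:$ from the remainder equation of Da Prato and Debussche [DD] using the backward heat equation, where [JP] use the forward one. The drift then appears in divergence form, so the gradient of the unknown never enters a product.
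- **One Gaussian estimate.** The remaining borderline products are constructed by Gaussian integration by parts and Meyer's inequality. Furlan and Gubinelli [FG] used this technique for weak universality. Here it replaces reconstruction and commutator estimates.
- **The boundary layer is a Young multiplier.** In a weighted Hölder space it has regularity just below zero, so it needs no expansion.

From [GH] we keep the method of images, the comparison of the variance with its half-space version, and the idea of tuning the Robin parameter of the linear solution. Everything needed about them is proved below. Reflection of the Anderson model to a torus appears in [CZ].

Theorem B differs from the statement in [GH] in three ways. We do not assume $\varepsilon b_\varepsilon\to0$, we add part 4, and our constant is $1/(16\pi)$ where the arXiv version of [GH] has $1/(32\pi)$. In the proof of their Proposition 3.4, $N_{2t}(a-b)$ appears where their product identity gives $N_{2t}((a-b)/2)$, which accounts for the factor two. Their statement as printed also follows from Theorem B: under its hypothesis our parameter is always $b=\infty$.

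## 2. Preliminaries

We work along an arbitrary sequence $(\varepsilon_n,\rho_n,c_n)$ and suppress $n$. Here $\varepsilon_n\to0$, the mollifiers $\rho_n$ belong to a finite set, and the Robin parameters $c_n$ converge in $[0,\infty]$. For (PAM), $c_n=0$. Suppose a quantity converges along every such sequence. Interlacing two sequences shows that its limit depends only on $\lim c_n$, and a diagonal argument shows that this dependence is continuous.

We write
$$f\preceq g$$
if $|f|\lesssim g$ uniformly in $n$ and $f$ converges at every point where $g$ is finite. For random $f$ we name the norm in which the bound and the convergence hold. By dominated convergence, such relations can be multiplied and integrated. The letter $\iota$ denotes an arbitrarily small positive exponent, which may change from line to line.

### 2.1 Function spaces

The torus $\mathbb T=(\mathbb R/4\mathbb Z)^3$ consists of eight reflected copies of $D$. Unless stated otherwise, functions and measures on $\bar D$ are extended evenly by summing their eight images. Let $S$ be surface measure on $\partial D$, and let $d$ be the distance to the walls $\{x_i=\pm1\}$.

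For $0<|\alpha|<1$, even extension maps $C^\alpha(D)$ into $C^\alpha(\mathbb T)$. So does odd extension if $\alpha<0$ or if the function vanishes on $\partial D$. For $\alpha<0$ this holds because indicators of half-spaces are multipliers [T, §2.8.7].

Put $\Phi_r(x)=r^{-3}(1+|x|/r)^{-10}$. A one-dimensional integration for each wall gives
$$\Phi_r*d^{-\theta}\lesssim(r+d)^{-\theta}\qquad(0\le\theta<1,\ 0<r\le1).\tag{1}$$
With radial Littlewood–Paley blocks $(\Delta_j)_{j\ge0}$, define $C^\alpha_\theta$ by the norm
$$\|g\|_{\alpha,\theta}=\sup_j2^{j\alpha}\|d^\theta\Delta_jg\|_\infty .$$
We omit $\theta$ when it is zero. For even $g$, $x\in\bar D$ and $\lambda=2^{-j}$, we have $\Delta_jg(x)=\int_{\bar D}\psi g$, where $\psi$ is smooth and even, and $|\psi|+\lambda|\nabla\psi|\lesssim\Phi_\lambda(x-\cdot)$ on $\bar D$. **The letter $\psi$ always denotes this test function.**

**Lemma 1.** *All weight exponents below lie in $[0,1)$.*

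(a) *If $\theta'\le\theta$, then $C^\alpha_\theta\subset C^{\alpha-\theta+\theta'}_{\theta'}$.*

(b) *If $0<\alpha'<\alpha$, then*
$$\|fg\|_{-\alpha',\theta+\theta'}\lesssim\|f\|_{\alpha,\theta}\|g\|_{-\alpha',\theta'},\qquad \|fg\|_{\alpha,\theta}\lesssim\|f\|_\infty\|g\|_{\alpha,\theta}+\|g\|_\infty\|f\|_{\alpha,\theta}.$$

(c) *If $0<\alpha<1$ and $r\le1$, then $g=g_0+\operatorname{div}g_1$ with $|g_0|+r^{-1}|g_1|\lesssim r^{-\alpha}d^{-\theta}\|g\|_{-\alpha,\theta}$. Hence, for Lipschitz $f$ on $\mathbb T$,*
$$|\langle g,f\rangle|\lesssim\|g\|_{-\alpha,\theta}\,r^{-\alpha}\int(|f|+r|\nabla f|)\,d^{-\theta}.$$

(d) *If $0<\alpha<1$ and $r\le1$, then $\|g\|_{\alpha,\theta}\lesssim r^{-\alpha}\|d^\theta g\|_\infty+r^{1-\alpha}\|d^\theta\nabla g\|_\infty$.*

(e) *If $g$ is even and $\int\psi g\preceq\lambda^\alpha(\lambda+d(x))^{-\theta}$ in $L^p(\Omega)$, then $g$ converges in $L^p(\Omega;C^{\alpha-4/p}_\theta)$.*

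*Proof.* Each block is reproduced by convolution with a kernel bounded by a multiple of $\Phi_\lambda$, so (1) gives (a).

By (1), the blocks are uniformly bounded operators for the norm $\|d^\theta\cdot\|_\infty$. The usual proof of the product estimates [BCD, §2.8] uses only this fact and pointwise bounds on the blocks. This gives (b).

For (c), take $g_0=\sum_{2^j\le1/r}\Delta_jg$ and $g_1=\nabla\Delta^{-1}(g-g_0)$. For (d), bound the blocks with $2^j\le1/r$ using $g$, and the others using $2^{-j}\nabla g$.

For (e), put $w=(\lambda+d)^{-\theta}$. Since $w(y)\le w(x)(1+|x-y|/\lambda)$, the reproducing formula and Hölder's inequality give $\|\Delta_jg/w\|_\infty\lesssim\lambda^{-3/p}\|\Delta_jg/w\|_{L^p}$. Sum the $p$-th powers over $j$ and use dominated convergence. ∎

### 2.2 Heat kernels

For $c\in[0,\infty]$, let $P_t=P_t^c$ be the heat semigroup on $D$ with $\partial_nu=-cu$. The value $c=\infty$ means Dirichlet conditions. Let $p_t(x,y)$ be its kernel. For a face $\Gamma$, let $p_t^\Gamma$ be the corresponding kernel of the half-space bounded by $\Gamma$, and let $d_\Gamma$ be the distance to that face. Both kernels are extended by zero in $y$. Let $p_t^\circ$ be the free kernel.

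**Lemma 2.** *Uniformly in $c\in[0,\infty]$, $t\le1$ and $x,y\in D$,*
$$|\nabla^k_{x,y}p_t(x,y)|\lesssim t^{-(3+k)/2}e^{-|x-y|^2/Ct}.$$
*The differences $p-p^\circ$, $p^\Gamma-p^\circ$ and $p-p^\Gamma$ and their $x$-derivatives obey this bound for all $y\in\mathbb R^3$, with an extra factor $e^{-R^2/Ct}$. Here, respectively,*
$$R=d(x),\qquad R=d_\Gamma(x),\qquad R=\min_{\Gamma'\ne\Gamma}d_{\Gamma'}(x).$$
*The kernel $p_t$ and its derivatives are bounded for $t\ge1$. They are continuous in $(t,c)\in(0,\infty)\times[0,\infty]$, uniformly on $D\times D$.*

*Proof.* The kernels are tensor products, so it suffices to consider an interval. Let $\mathsf g_t$ be the one-dimensional Gaussian kernel. On $[0,\infty)$ put
$$\mathsf m_c=\delta_0-2ce^{-cr}dr,\qquad \mathsf m_\infty=-\delta_0 .$$
These measures have total variation at most $3$ and are vaguely continuous in $c$. For smooth decaying $f$, integration by parts shows that $u(x)=f(-x)+\int f(x+r)\,\mathsf m_c(dr)$ satisfies $u'(0)=cu(0)$, or $u(0)=0$ if $c=\infty$. So the half-line kernel is
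$$\mathsf g_t(x-y)+\int\mathsf g_t(x+y+r)\,\mathsf m_c(dr).\tag{2}$$
It is nonnegative and nonincreasing in $c$.

Let $\ell_k^\pm$ be the length of the billiard path in $(-1,1)$ from $x$ to $y$ with $k$ reflections and initial direction $\pm$. The interval kernel is
$$\mathsf g_t(x-y)+\sum_{k\ge1,\pm}\int\mathsf g_t(\ell_k^\pm+r)\,\mathsf m_c^{*k}(dr),$$
because at each endpoint the terms pair up into functions $u$ as above. Each length is affine in $x$ and $y$ with slopes $\pm1$. It is at least $|x-y|$, at least $2k-2$, and at least the distance from $x$ to any endpoint that the path visits. All claims follow by summation. When $y$ lies beyond an endpoint, use that $|x-y|$ exceeds the distance from $x$ to that endpoint. ∎

## 3. Estimates common to both equations

For (PAM), points are $z=x$, and $(\mathfrak s,\mathfrak b)=(3,2)$. For (Φ), points are $z=(t,x)$ with $|z|=|t|^{1/2}+|x|$, and $(\mathfrak s,\mathfrak b)=(5,3)$. In both cases $2\mathfrak b-\mathfrak s=1$.

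We write $\Lambda_a$ for $|z|^{-a}$ times a bounded, rapidly decreasing function, which may change from line to line. For $0\le a,a'<\mathfrak s$, the standard convolution bound is
$$\Lambda_a*\Lambda_{a'}\lesssim\Lambda_{a+a'-\mathfrak s},\quad\Lambda_\iota,\quad\text{or}\quad\Lambda_0,$$
according as $a+a'$ is greater than, equal to, or less than $\mathfrak s$. Also $\rho_\varepsilon*\Lambda_a\lesssim\Lambda_a$.

Define a Gaussian field $X$ as follows.

- For (PAM), $X=\nabla Y$, where $(1-\Delta)Y=\xi_\varepsilon$ with Neumann conditions. We suppress component indices.
- For (Φ), $X=Z$ is the stationary solution of $(\partial_t+1-\Delta)Z=\xi_\varepsilon$ with $\partial_nZ=-cZ$.

Thus $X(z)=\int K(z,y)\xi_\varepsilon(y)\,dy=\xi(h_z)$ with $h_z=JK(z,\cdot)$. Here $J$ is convolution with $\rho_\varepsilon(-\,\cdot)$, a contraction on every $L^r$. Put
$$Q(z,z')=\langle h_z,h_{z'}\rangle,\qquad\sigma=\mathbb E|X|^2,\qquad V=|X|^2-\sigma .$$
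Let $\phi(z)=\int N(z,y)V(y)\,dy$ be the solution with **Neumann** conditions of
$$(m-\Delta)\phi=V\quad\text{for (PAM)},\qquad(m-\partial_t-\Delta)\phi=V\quad\text{for (Φ)}.$$
For (PAM), $m=1$. For (Φ), $\phi(t)=\int_0^\infty e^{-ms}P^0_sV(t+s)\,ds$, and $m\ge1$ is chosen later. Finally, put
$$\tau(z)=\mathbb E[\phi V](z)=2\int N(z,y)|Q(z,y)|^2dy,\qquad\Theta=|\nabla\phi|^2-\tau .$$
For $\varepsilon>0$, the fields $Y$ and $\phi$ are classical solutions on $\mathbb T$. A bar denotes the whole-space version of an object, with the same masses.

By Lemma 2,
$$K\preceq\Lambda_{\mathfrak b}(z-y),\qquad\nabla^jN\preceq\Lambda_{\mathfrak s-2+j}(z-y)\quad(j=0,1).\tag{3}$$
Subtracting the whole-space kernel replaces $\Lambda_a$ in these bounds by $d(z)^{-\iota}\Lambda_{a-\iota}$. Moreover, for $0\le a\le1$,
$$|N(z,y)-N(z',y)|\lesssim|z-z'|^a\big(\Lambda_{\mathfrak s-2+a}(z-y)+\Lambda_{\mathfrak s-2+a}(z'-y)\big).\tag{4}$$
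For (Φ), the kernel $K$ also satisfies (4). Convolving gives
$$Q\preceq\Lambda_1(z-z'),\qquad Q-\bar Q\preceq\big(d(z)^{-\iota}+d(z')^{-\iota}\big)\Lambda_{1-\iota}(z-z').\tag{5}$$
To see the convergence in (5), cut each kernel at distance $|z-z'|/4$ from its pole. The inner parts converge in $L^{4/3}$, and their mollifications eventually have disjoint supports. The outer parts converge in $L^2\cap L^4$. The same argument gives the first relation for the mixed products $Q_{nn'}=\langle h^n_z,h^{n'}_{z'}\rangle$ as $n,n'\to\infty$.

### 3.1 The Gaussian estimate

Let $\mathsf D$ be the Malliavin derivative, $\mathsf D^*$ its adjoint, and $\mathbb D^{j,p}$ the Gaussian Sobolev spaces, with $2\le p<\infty$. We use two textbook facts [N, §§1.4–1.5].

- *Hypercontractivity.* On the $k$-th chaos, $\|F\|_{L^p}\le(p-1)^{k/2}\|F\|_{L^2}$, and all the norms $\mathbb D^{j,p}$ are equivalent.
- *Meyer's inequality.* The operator $(\mathsf D^*)^k$ is bounded from $\mathbb D^{j+k,p}((L^2)^{\otimes k})$ to $\mathbb D^{j,p}$.

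Write $F\diamond h^k=(\mathsf D^*)^k(Fh^{\otimes k})$, so that $1\diamond h^k=\,:\!\xi(h)^k\!:$. Induction from $F\xi(h)=F\diamond h+\mathsf D_hF$ gives
$$F:\!\xi(h)^k\!:\;=\sum_{i=0}^k\binom ki(\mathsf D_h^iF)\diamond h^{k-i},\qquad \mathsf D_g(F\diamond h^k)=(\mathsf D_gF)\diamond h^k+k\langle g,h\rangle F\diamond h^{k-1}.\tag{6}$$

**Lemma 3.** *Let $dy$ be Lebesgue measure on the domain or on a time slice. Suppose $F(y)\preceq g(y)$ in $\mathbb D^{j+k,p}$, with $g$ integrable. Then*
$$\int F(y)\diamond h_y^k\,dy\preceq\Big(\iint g(y)g(y')\Lambda_1(y-y')^k\,dy\,dy'\Big)^{1/2}\quad\text{in }\mathbb D^{j,p}.$$

*Proof.* For $i\le j+k$,
$$\Big\|\int\mathsf D^iF(y)\otimes h_y^{\otimes k}dy\Big\|^2=\iint\langle\mathsf D^iF(y),\mathsf D^iF(y')\rangle\,Q(y,y')^k\,dy\,dy'.$$
Take the $L^{p/2}(\Omega)$ norm, then apply (5) and Meyer's inequality. This proves the bound.

By this bound and dominated convergence, we may replace $F$ by its limit. The difference between the indices $n$ and $n'$ then obeys the same identity with $Q^k$ replaced by $Q_{nn}^k-Q_{nn'}^k-Q_{n'n}^k+Q_{n'n'}^k$. It tends to zero by dominated convergence. ∎

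For integrals over $D$ and $k\le2$, the Hardy–Littlewood–Sobolev inequality bounds the right-hand side in Lemma 3 by $\|g\|_{L^{6/(6-k)}}$. For $g=\Phi_\lambda(x-\cdot)$ this is $O(\lambda^{-k/2})$.

**Lemma 4.** *We have $\phi\preceq1$ in every $\mathbb D^{j,p}$, and $\tau-C^{(2)}\preceq d^{-\iota}$. With all moments, $\phi$ converges in $C^{1-\iota}$, locally uniformly in time, and $\Theta$ converges in $C^{-\iota}$ at each time.*

*Proof.* Since $V(y)=1\diamond h_y^2$, Lemma 3 and (3)–(4) give $\phi\preceq1$ and $\phi(z)-\phi(z')\preceq|z-z'|^a$ for $a<1$. Kolmogorov's criterion proves the claim about $\phi$.

*Expectations.* Besides the formula for $\tau$, we have
$$\mathbb E|\nabla\phi(z)|^2=2\iint\nabla N(z,y)\cdot\nabla N(z,y')\,|Q(y,y')|^2\,dy\,dy' .$$
In both formulas replace $Q$ by $\bar Q$, and then each $N$ by $\bar N$. Each replacement gains a power $\iota$ at the cost of a factor $d^{-\iota}$. By (1), summed over dyadic scales, each error is
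$$\preceq\int\Lambda_{\mathfrak s-\iota}(z-y)\big(d(z)^{-\iota}+d(y)^{-\iota}\big)dy\lesssim d(z)^{-\iota}.$$
Stationarity gives $\mathbb E|\nabla\bar\phi|^2=\bar\tau-m\mathbb E\bar\phi^2$, and the last term converges. Removing the masses changes $\bar N$ by $O(|z|^{2-\mathfrak s+\iota})$ and $\bar Q$ by $O(|z|^{-1+\iota})$ near the origin. Hence $\bar\tau-C^{(2)}$ converges by dominated convergence. We conclude that $\tau-C^{(2)}\preceq d^{-\iota}$ and $\mathbb E\Theta\preceq d^{-\iota}$.

*Fluctuations.* The field $\Theta-\mathbb E\Theta$ has components in the fourth and second chaos. The covariance of the fourth-chaos component at $z,z'$, computed before symmetrising the kernels, is bounded by
$$(\Lambda_{\mathfrak s-1}*\Lambda_2*\Lambda_{\mathfrak s-1})^2(z-z')\lesssim\Lambda_\iota(z-z').$$
With $Q_{ij}=Q(y_i,y_j)$, the corresponding quantity for the second chaos is bounded by
$$\int|\nabla N(z,y_1)\nabla N(z,y_2)\nabla N(z',y_3)\nabla N(z',y_4)|\,|Q_{12}Q_{34}Q_{13}Q_{24}|\,dy_1\cdots dy_4 .$$
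Use $|Q_{13}Q_{24}|\le|Q_{13}|^2+|Q_{24}|^2$. By symmetry it suffices to treat the first term. Integrating out $y_2$ and $y_4$ leaves $\Lambda_{\mathfrak s-1+\iota}*\Lambda_2*\Lambda_{\mathfrak s-1+\iota}\lesssim\Lambda_{2\iota}$.

Symmetrisation decreases norms. The same integrals with mixed indices $n,n'$ converge by (5). Thus $\int\psi\Theta\preceq\lambda^{-\iota}$ in $L^2(\Omega)$. Hypercontractivity and Lemma 1(e) finish the proof. ∎

### 3.2 The boundary layer

**Lemma 5.** *There are numbers $M(\varepsilon,c)$ with the following properties.*

(a) *For every small $\kappa>0$, the measure $q^{\rm reg}=\sigma-C^{(1)}-M(\varepsilon,c)S$ converges in $C^{-3\kappa}_{1-\kappa}$. The measure $S$ belongs to this space.*

(b) *$M(\varepsilon,0)=\varkappa|\log\varepsilon|+a_\rho+o(1)$ for a constant $a_\rho$, where $\varkappa=\frac1{8\pi}$ for (PAM) and $\varkappa=\frac1{16\pi}$ for (Φ).*

(c) *For (Φ) and finite $c$, the difference $M(\varepsilon,c)-M(\varepsilon,0)$ is continuous in $c$ and is $O(c^{1/4})$ uniformly in $\varepsilon$. As $\varepsilon\to0$ it converges to a continuous nonincreasing function $\bar M(c)$.*

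*Proof.* Fix $z$, and let $B$ be the ball of radius $R$ about $z$. For two kernels $K_i=K_i(z,\cdot)$, Hölder's inequality gives
$$\big|\|JK_1\|_2^2-\|JK_2\|_2^2\big|\le\|K_1-K_2\|_4\|K_1+K_2\|_{L^{4/3}(B)}+\|K_1-K_2\|_2\|K_1+K_2\|_{L^2(B^c)}.\tag{7}$$
Suppose that, with $r=|z-y|$,
$$K_i\preceq r^{-\mathfrak b},\qquad K_1-K_2\preceq r^{-\mathfrak b}(1\wedge r/R)^2.\tag{8}$$
Then the four functions in (7) converge in the indicated norms. By scaling, $\|JK_1\|_2^2-\|JK_2\|_2^2\preceq R^{-1}$, and the limit is $\int(|K_1|^2-|K_2|^2)$.

(a) Let $K^\Gamma$ be the massless half-space version of $K$. Removing a mass changes these kernels by $O(r^{2-\mathfrak b})$ near the pole. So Lemma 2 gives (8) for the pairs $(K^\Gamma,K^\circ)$ and $(K,K^\Gamma)$, with the radii $R$ listed there. Define
$$\omega_{\varepsilon,c}(d_\Gamma(z))=\|JK^\Gamma(z,\cdot)\|_2^2-C^{(1)},\qquad M(\varepsilon,c)=\int_0^2\omega_{\varepsilon,c}(s)\,ds .$$
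The function $\omega$ is bounded for fixed $\varepsilon$, and $\omega(s)\preceq1/s$. Let $d_2$ be the distance to the second nearest face. Comparing $K$ with the kernel of the nearest face gives
$$\mathcal R:=\sigma-C^{(1)}-\sum_\Gamma\omega(d_\Gamma)\preceq1/d_2 .$$
With $\pi_\Gamma$ the projection onto $\Gamma$,
$$\int\psi\,q^{\rm reg}=\sum_\Gamma\int_D\omega(d_\Gamma)(\psi-\psi\circ\pi_\Gamma)+\int_D\psi\,\mathcal R .$$
We have
$$|\psi(y)-\psi(\pi_\Gamma y)|\lesssim(d_\Gamma(y)/\lambda)^\kappa\big(\Phi_\lambda(x-y)+\Phi_\lambda(x-\pi_\Gamma y)\big).$$
Both $\Phi_\lambda*S$ and $\Phi_\lambda*d_2^{-1}$ are $O((\lambda+d)^{-1})$, the latter because the edges have codimension two. Together with (1), this gives
$$\int\psi\,q^{\rm reg}\preceq\lambda^{-2\kappa}(\lambda+d(x))^{\kappa-1}.$$
The same bound holds for $S$. Apply Lemma 1(e) with large $p$.

(b) Let $*$ denote reflection in the face. For $c=0$ we have $K^\Gamma(z,y)=K^\circ(z-y)+K^\circ(z-y^*)$ on the half-space. Therefore, with $s=d_\Gamma(z)$,
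$$\omega_{0,0}(s)=\int K^\circ(z-y)\cdot K^\circ(z-y^*)\,dy,$$
where the integral is over the whole space. For (Φ) this equals
$$\int_0^\infty p^\circ_{2t}(x-x^*)\,dt=\frac1{8\pi|x-x^*|}=\frac1{16\pi s}.$$
For (PAM), the Fourier transform gives $\int\partial_iN^\circ(x-y)\,\partial_jN^\circ(-y)\,dy=\partial_i\partial_j|x|/(8\pi)$. Hence
$$\omega_{0,0}(s)=\frac1{8\pi}(\partial_1^2+\partial_2^2-\partial_3^2)|x|\,\Big|_{x=(0,0,2s)}=\frac1{8\pi s}.$$

At $s=1$, the function $K^\Gamma-K^\circ$ is smooth on each side of the plane. It and its first derivatives are $O((1+r)^{-\mathfrak b})$. A translation of size $\varepsilon$ therefore changes it by $O(\varepsilon^{1/4})$ in $L^2\cap L^4$. The splitting used in (7) gives $\omega_{\varepsilon,0}(1)=\varkappa+O(\varepsilon^{1/4})$.

By scaling, $\omega_{\varepsilon,0}(s)=s^{-1}\omega_{\varepsilon/s,0}(1)$. Thus $M(\varepsilon,0)=\int_0^{2/\varepsilon}\omega_{1,0}$, and $\omega_{1,0}(s)=\varkappa/s+O(s^{-5/4})$ for $s\ge1$. This proves (b).

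(c) By (2), changing the Robin parameter from $0$ to $c$ changes $K^\Gamma$ by at most a multiple of
$$\min\{(s+r)^{-3},\,c(s+r)^{-2}\}\le c^{1/4}(s+r)^{-11/4}.$$
Now (7) with $R=s$ gives $|\omega_{\varepsilon,c}(s)-\omega_{\varepsilon,0}(s)|\lesssim c^{1/4}s^{-3/4}$. The bound, the continuity and the convergence follow by dominated convergence. The limit is nonincreasing because the kernel (2) is nonnegative and nonincreasing in $c$. ∎

*Remark.* The comparisons in Lemmas 4 and 5 also show that truncating the free kernels away from the origin changes $C^{(1)}$ and $C^{(2)}$ by sequences with $\rho$-independent limits. So the constant used for (Φ) in [GH] is covered.

## 4. The parabolic Anderson model

Only one further random field is needed.

**Lemma 6.** *With all moments, $Y$ converges in $C^{1/2-\iota}$ and $\Pi=\nabla(e^{2Y})\cdot\nabla\phi$ converges in $C^{-1/2-\iota}$.*

*Proof.* Since $m=1$, we have $Y(x)=\xi(JN(x,\cdot))$. By (3)–(4), $Y\preceq1$ and $Y(y)-Y(x)\preceq|x-y|^{1/2-\iota}$ in every $\mathbb D^{j,p}$. As $Y$ is Gaussian, the same holds for $U=e^{2Y}$. So both converge in $C^{1/2-\iota}$ with all moments.

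Put $F(y)=U(y)-U(x)$. Integration by parts gives
$$\int\psi\,\Pi=-\int F\nabla\psi\cdot\nabla\phi-\int F\psi\phi+\int F\psi V.\tag{9}$$
For $a=\frac12-\iota$, the $L^1$ norm and the $L^1$ modulus of continuity of $F\nabla\psi$ on $\mathbb T$ give
$$\|\Delta_i(F\nabla\psi)\|_{L^1}\lesssim\lambda^{-1}(\lambda\wedge2^{-i})^a\|U\|_a .$$
Since $\nabla\phi$ converges in $C^{-\iota}$, summing over $i$ shows that the first term of (9) is $\preceq\lambda^{-1/2-\iota}$ in $L^p(\Omega)$. The second term is $\preceq1$.

For the third, put $\Upsilon(x,y)=\mathbb E[Y(x)\nabla Y(y)]$. As in (5), $\Upsilon(x,y)\preceq\Lambda_\iota(x-y)$. On the diagonal its whole-space version vanishes by stationarity, so
$$\Upsilon(y,y)=\langle J(N-\bar N),JK\rangle+\langle J\bar N,J(K-\bar K)\rangle\preceq d(y)^{-\iota},$$
with all kernels evaluated at $(y,\cdot)$. Since $\mathsf D^i_{h_y}U(x)=(2\Upsilon(x,y))^iU(x)$, we obtain
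$$\mathsf D^i_{h_y}F(y)\preceq d(y)^{-\iota}+|x-y|^{-\iota}\qquad(i=1,2)$$
in every $\mathbb D^{j,p}$. By (6),
$$FV=F\diamond h_y^2+2(\mathsf D_{h_y}F)\diamond h_y+\mathsf D_{h_y}^2F .$$
By Lemma 3, the integrals of these three terms against $\psi$ are $\preceq\lambda^{1/2-\iota}\lambda^{-1}$, $\lambda^{-1/2-\iota}$ and $\lambda^{-\iota}$. Apply Lemma 1(e). ∎

**Proof of Theorem A.**

*Step 1: reflection.* On $\mathbb T$ consider
$$\partial_tu=(\Delta+\zeta)u,\qquad\zeta=\xi_\varepsilon-C_\varepsilon-\beta S,$$
with $\zeta$ extended evenly. Even solutions solve (PAM) with $\partial_nu=-\beta u$. Odd solutions solve the Dirichlet problem, whatever $\beta$ is. Extend $u_0$ accordingly. Take $\beta=a+|\log\varepsilon|/(8\pi)$, with $a=a_\rho$ in the Dirichlet case.

Fix $s\in(-\frac12,0)$ with $s<\delta$. We may assume $s<\alpha<\bar\alpha<\delta\wedge\frac12$ for some $\bar\alpha\neq0$. Choose $\kappa>0$ with $3\kappa<|s|$ and $|s|,\bar\alpha,\alpha'<\frac12-\kappa$.

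*Step 2: transformation.* Put $W=Y+\phi$, $A=e^{2W}$ and $u=e^Wf$. Then
$$A\,\partial_tf=Lf:=\operatorname{div}(A\nabla f)+Gf,$$
where
$$G=A(\Delta W+|\nabla W|^2+\zeta)=A(W+\Theta+q)+e^{2\phi}\Pi,$$
$$q=q^{\rm reg}+(\tau-C^{(2)})+(M(\varepsilon,0)-\beta)S .$$
By Lemmas 1 and 4–6, $W$ converges in probability in $C^{1/2-\iota}$, and $G$ converges in probability in $C^{-1/2-\kappa}+C^{-3\kappa}_{1-\kappa}$. The limits depend only on $a-a_\rho$. Passing to subsequences, we may assume almost sure convergence and argue pathwise.

Subtracting a fixed smooth function $\varpi$ from $W$ replaces $(A,G)$ by
$$e^{-2\varpi}\big(A,\;G-\operatorname{div}(A\nabla\varpi)+A|\nabla\varpi|^2\big),$$
which preserves these convergences. Choose $\varpi$ close to $\lim W$ in $C^{1/2-\kappa}$. We may then assume that $\|A-1\|_{1/2-\kappa}$ is as small as we wish for large $n$. By Lemma 1, multiplication by $G$ converges in operator norm from $C^{s+1}$ to $C^{-1-2\kappa}\subset C^{s-1+\kappa}$.

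*Step 3: the resolvent.* Now let $\lambda$ be a spectral parameter with $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge\lambda_0\ge1$. Put
$$\|g\|_\pm=\sup_j2^{js}(|\lambda|^{1/2}+2^j)^{\pm1}\|\Delta_jg\|_\infty .$$
On the $j$-th block, the multiplier $(\lambda-\Delta)^{-1}$ has norm $O((|\lambda|+4^j)^{-1})$. So $\|(\lambda-\Delta)^{-1}g\|_+\lesssim\|g\|_-$. The product estimate gives
$$\big\|\lambda(A-1)g-\operatorname{div}((A-1)\nabla g)-Gg\big\|_-\lesssim\big(\|A-1\|_{1/2-\kappa}+|\lambda|^{-\kappa/2}\|G\|\big)\|g\|_+ .$$
For large $\lambda_0$, a Neumann series therefore defines $R_\lambda=(\lambda A-L)^{-1}$. As a map from $\|\cdot\|_-$ to $\|\cdot\|_+$, it is bounded and Lipschitz in $(A,G)$, uniformly in $\lambda$. Using also $\lambda R_\lambda A=1+R_\lambda L$, we get
$$\|R_\lambda A\|_{C^s\to C^s}+\|R_\lambda A\|_{C^{s+1}\to C^{s+1}}\lesssim|\lambda|^{-1},$$
$$\|R_\lambda A\|_{C^s\to C^{s+1}}+\|\lambda R_\lambda A-1\|_{C^{s+1}\to C^s}\lesssim|\lambda|^{-1/2}.$$

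*Step 4: the semigroup.* For $0<t\le1$ let $\mathcal U_t=\frac1{2\pi i}\int e^{\lambda t}R_\lambda A\,d\lambda$, integrated along the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge\lambda_0/t\}$. For fixed $\varepsilon$, the operator $e^WR_\lambda Ae^{-W}$ is the resolvent of $\Delta+\zeta$. Hence
$$u_\varepsilon(t)=e^W\mathcal U_t(e^{-W}u_0).$$

By Step 3, $\mathcal U_t$ is bounded and Lipschitz in $(A,G)$ as an operator on $C^s$ and on $C^{s+1}$, uniformly in $t$. By interpolation the same holds on $C^{\bar\alpha}$. Also $\|\mathcal U_t-1\|_{C^{s+1}\to C^s}\lesssim t^{1/2}$, so orbits starting in $C^{\bar\alpha}$ are continuous in $C^\alpha$.

For $t$ bounded away from zero, $\mathcal U_t$ and $\partial_t\mathcal U_t$ are bounded and Lipschitz in $(A,G)$ as maps $C^s\to C^{s+1}$. Since $e^{\pm W}$ converges in $C^{1/2-\kappa}$, both asserted convergences follow. The limit is determined by the limits of $W$ and $G$. ∎

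*Remark.* With the boundary terms deleted, this proof applies to periodic conditions. Changing $C_\varepsilon$ multiplies $u_\varepsilon$ by an exponential in $t$. So any constant that gives a nonzero $\rho$-independent periodic limit, as that of [GH] does, differs from ours by a sequence with a $\rho$-independent limit.

## 5. The Φ⁴₃ equation

Fix $\eta\in(\frac12,\frac23)$ with $\alpha\le-\eta<\delta$. Let $\kappa>0$ be small, depending on $\eta$ and $\delta$, and put
$$\theta=20\kappa,\qquad\gamma=\tfrac12+10\kappa,\qquad p=10/\kappa .$$

### 5.1 The backward transform

Let $\mathcal L$ be $\partial_t-\Delta$ with Robin parameter $c$, in weak form:
$$\langle\mathcal Lw,g\rangle=\int_D(\partial_tw\,g+\nabla w\cdot\nabla g)+c\int_{\partial D}wg .$$
For $c=\infty$ we work in $H^1_0$ and omit the last term. In this section the divergence of a vector field $F$ acts by $g\mapsto-\int_DF\cdot\nabla g$.

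Let $u$ solve (Φ) with $\partial_nu=3\beta u$. For any finite $c$,
$$\mathcal Lu=-u^3+3C_\varepsilon u+\xi_\varepsilon+(3\beta+c)uS .$$
Define
$$\mu=M(\varepsilon,c)-\beta-\tfrac c3,\qquad q=3q^{\rm reg}-9(\tau-C^{(2)})+3\mu S.\tag{10}$$
Then $q+9\tau=3\sigma-3C_\varepsilon-(3\beta+c)S$, so $w=u-Z$ satisfies
$$\mathcal Lw=Z\,-:\!Z^3\!:-\,3Vw-3Zw^2-w^3-(q+9\tau)(Z+w).$$
For the Dirichlet problem the same equation holds with $c=\infty$ and $\mu=0$, since test functions then vanish on $\partial D$.

Put $E=e^{-3\phi}$. Since $\partial_nE=0$, integration by parts gives
$$\mathcal L(Ew)=E\,\mathcal Lw+w\,(\partial_t+\Delta)E-2\operatorname{div}(w\nabla E).$$
The backward equation for $\phi$ gives $(\partial_t+\Delta)E=E(3V-3m\phi+9|\nabla\phi|^2)$. Thus the product $Vw$ cancels.

Define
$$H(z)=-\int K(z,y)\,E(y)\big(:\!Z^3\!:+\,9\tau Z\big)(y)\,dy,$$
and write $f=Ew=H+v$. Then
$$u=Z+E^{-1}(H+v),\tag{11}$$
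and $v$ solves
$$\begin{aligned}\mathcal Lv={}&H-3m\phi f-E^{-2}f^3\\&+EZ-3E^{-1}\big(ZH^2+2(ZH)v+Zv^2\big)\\&+(9\Theta-q)f+6\operatorname{div}(f\nabla\phi)\\&-E\,(qZ),\end{aligned}\tag{12}$$
with initial value $v_0=E(0)(u_0-Z(0))-H(0)$.

### 5.2 Convergence of the coefficients

Since $J$ is a contraction, $\mathbb E\phi(z)^2$ is at most its unmollified value. By (3) and dominated convergence, that value tends to zero as $m\to\infty$, uniformly in $z$ and $c$. Hypercontractivity gives $\|\phi(z)\|_{L^k}\le k\|\phi(z)\|_{L^2}$. Summing the exponential series, we can fix $m$, independently of $\varepsilon$, $\rho$ and $c$, such that
$$\mathbb E\,e^{100p|\phi(z)|}\le2.\tag{13}$$

Write $C_t$ and $L^p_t$ for spaces of functions of $t\in[0,1]$.

**Lemma 7.** *If $\mu$ converges, then the following data converge in probability.*

| Field | Space |
|---|---|
| $Z$ | $C_tC^{-1/2-\kappa}$ |
| $\phi$ | $C_tC^{1-\kappa}$ |
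| $H$ | $C_tC^{1/2-\kappa}$ |
| $ZH,\ ZH^2$ | $L^p_tC^{-1/2-\kappa}$ |
| $\Theta$ | $L^p_tC^{-\kappa}$ |
| $q$ | $C^{-3\kappa}_{1-\kappa}$ |
| $qZ$ | $L^p_tC^{-1/2-4\kappa}_{1-\kappa}$ |

*Their joint limit $\mathbf X(c,\mu)$ is independent of $\rho$ and continuous in probability on $[0,\infty]\times\mathbb R$.*

*Proof.* The last sentence follows from the convention of Section 2. Lemmas 4 and 5 treat $\phi$, $\Theta$ and $q$. By stationarity, for the $L^p_t$ statements it suffices to prove convergence in $L^p(\Omega)$ at a fixed time.

*The field $Z$.* Lemma 3 gives $\int\psi Z(t)\preceq\lambda^{-1/2}$ with all moments. The variance of $\int\psi\,(Z(t)-Z(t'))$ is at most its unmollified value, which is
$$\int_0^{|t-t'|}e^{-s}\langle\psi,P_s\psi\rangle\,ds\lesssim\int_0^{|t-t'|}(\lambda^2+s)^{-3/2}ds\lesssim|t-t'|^\iota\lambda^{-1-2\iota}.$$
Apply Lemma 1(e) and Kolmogorov's criterion.

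*The field $H$.* Put
$$\chi(y)=-3\mathsf D_{h_y}\phi(y)=-6\int N(y,y')Q(y,y')Z(y')\,dy'.$$
Since $NQ\preceq\Lambda_4$, Lemma 3 gives $\chi\preceq1$ in every $\mathbb D^{j,r}$. The derivative $\mathsf D_{h_z}\chi(y)$ is deterministic, and it is $\preceq(\Lambda_4*\Lambda_1)(z-y)\lesssim\Lambda_\iota(z-y)$.

Because $\mathsf D^2_{h_y}\phi(y)=\tau(y)$, the first three derivatives of $E(y)$ in the direction $h_y$ are
$$E\chi,\qquad E(\chi^2-3\tau),\qquad E(\chi^3-9\tau\chi).$$
When these are inserted in (6), all terms containing $\tau$ cancel:
$$E\big(:\!Z^3\!:+\,9\tau Z\big)(y)=\sum_{k=0}^3F_k(y)\diamond h_y^k,\qquad F_k=\binom3kE\chi^{3-k}.\tag{14}$$
By (13) and Hölder's inequality, in every $\mathbb D^{j,2p}$,
$$F_k(y)\preceq1,\qquad\mathsf D_{h_z}F_k(y)\preceq1+|z-y|^{-\iota}.\tag{15}$$
For the second relation we also used $\mathsf D_{h_z}\phi(y)\preceq1$. This follows from Lemma 3, since $|N(y,y')Q(z,y')|\lesssim\Lambda_4(y-y')+\Lambda_4(z-y')$.

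For $a<\frac12$, the convolution $\Lambda_{3+a}*\Lambda_3*\Lambda_{3+a}$ is bounded. Lemma 3, (4) and (14) therefore give
$$H(z)\preceq1,\qquad H(z)-H(z')\preceq|z-z'|^a\qquad\text{in }\mathbb D^{j,2p}.$$
By Kolmogorov's criterion, $H$ converges in $L^{2p}(\Omega;C_tC^{1/2-\kappa})$.

*The products $ZH$ and $ZH^2$.* Put $H'(z)=\mathsf D_{h_z}H(z)$. By (6),
$$ZH=H\diamond h_z+H',\qquad ZH^2=H^2\diamond h_z+2HH'.$$
By Lemma 3, the integrals of the two $\diamond$ terms against $\psi$ are $\preceq\lambda^{-1/2}$ in $L^p(\Omega)$. So, by Lemma 1, it suffices to show that $H'$ converges in $L^{2p}(\Omega;C^{-\kappa})$. By (6) and (14),
$$H'(z)=-\sum_{k=0}^3\int K(z,y)\Big[(\mathsf D_{h_z}F_k(y))\diamond h_y^k+kQ(z,y)F_k(y)\diamond h_y^{k-1}\Big]dy .$$
By (15), each term has a coefficient $\preceq\Lambda_a(z-y)$ and a power $h_y^l$, where either $a=3+\iota$ and $l\le3$, or $a=4$ and $l\le2$. In all cases $\Lambda_a*\Lambda_1^l*\Lambda_a\lesssim1+\Lambda_\iota$. Integrate against $\psi$ and apply Lemma 3 in the variable $y$. This gives $\int\psi H'(t)\preceq\lambda^{-\iota}$ in $L^{2p}(\Omega)$, as required.

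*The product $qZ$.* We have $\int\psi\,qZ(t)=\xi(Jg)$, where $g(t-s,\cdot)=e^{-s}P_s(\psi q)$ for $s>0$, and $g$ vanishes at later times. Put
$$r=\sqrt s\wedge1,\qquad\mathsf w=(\lambda+d(x))^{\kappa-1},\qquad\mathsf n(y)=\Phi_\lambda(x-y)\,d(y)^{\kappa-1}.$$
The even extension of $p_s$ is Lipschitz. So Lemma 2 and Lemma 1(c), used at scale $\lambda\wedge r$, give
$$P_s(\psi q)\preceq(\lambda\wedge r)^{-3\kappa}\,\Phi_r*\mathsf n .$$
By (1), $\mathsf n$ has total mass $O(\mathsf w)$. For $r\le\lambda$, its mass in a ball $B(y,r)$ is at most a multiple of
$$\Phi_\lambda(x-y)\,r^3(r+d(y))^{\kappa-1}\lesssim\mathsf w\,(r/\lambda)^2 .$$
Hence $\|\Phi_r*\mathsf n\|_1\lesssim\mathsf w$ and $\|\Phi_r*\mathsf n\|_\infty\lesssim\mathsf w\,r^{-3}(1\wedge r/\lambda)^2$. It follows that $g$ converges in $L^2$, with
$$\|g\|_2^2\lesssim\mathsf w^2\int_0^\infty e^{-2s}(\lambda\wedge r)^{-6\kappa}r^{-3}(1\wedge r/\lambda)^2\,ds\lesssim\mathsf w^2\lambda^{-1-6\kappa}.$$
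Since $\xi(Jg)$ is Gaussian, Lemma 1(e) applies. ∎

### 5.3 The fixed point

**Lemma 8.** *For every $R$ there is $t_*(R)\in(0,1]$, continuous in $R$, with the following property. For all $c\in[0,\infty]$ and all data of norm at most $R$ in the spaces of Lemma 7, equation (12) has a mild solution on $[0,t_*(R)]$. The resulting $u$ in (11) depends continuously on the data and on $c$, in $C([0,t_*(R)];C^{-\eta})$.*

*Proof.* Assign an *order* $\nu$ to each kind of source:

- a bounded function has order $0$;
- an even element of $C^{-a}_\vartheta$, with $0<a<1$, has order $a+\vartheta$;
- the divergence of a vector field in $C^{-a}$, with $0<a<1$, has order $1+a$.

We claim that, for $t\le1$ and uniformly in $c$,
$$\|P_tg\|_\infty+t^{\gamma/2}\|P_tg\|_{\gamma,\theta}+t^{1-\eta/2}\|\partial_tP_tg\|_{-\eta}\lesssim t^{-\nu/2}\|g\|.\tag{16}$$
Moreover, if $\vartheta\ge\theta$, the bound on the middle norm improves by a factor $t^{\theta/2}$.

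For the second kind of source, Lemma 2, Lemma 1(c) with $r=\sqrt t$, and (1) give
$$|\nabla^kP_tg|\lesssim t^{-(k+a)/2}(\sqrt t+d)^{-\vartheta}\|g\|\quad\text{in }D .$$
For a divergence, split the vector field as in Lemma 1(c) and integrate by parts over $D$. The boundary integral costs a factor $t^{-1/2}$, just as a derivative does. In all three cases we get $|\nabla^kP_tg|\lesssim t^{-(k+\nu)/2}\|g\|$ in $D$. With Lemma 1(d), this proves the first two bounds in (16) and the improvement.

For the third bound, $\int_D\psi\,\Delta P_tg$ is $O(t^{-1-\nu/2}\|g\|)$. After one integration by parts it is also $O(\lambda^{-1}t^{-(1+\nu)/2}\|g\|)$. Interpolating proves (16).

We record three consequences.

- Integrating the third bound from $t$ to $1$ gives $\|P_tg\|_{-\eta}\lesssim t^{-(\nu-\eta)_+/2}\|g\|$ for $\nu\neq\eta$.
- The initial value $v_0$ lies in $C^{-\eta+2\kappa}$, so the third bound is integrable at zero and $P_tv_0$ converges in $C^{-\eta}$ as $t\to0$. The limit is $v_0$, by approximation with smooth functions in $C^{-\eta+\kappa}$.
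- As $c'\to c$, the difference $P^{c'}_t-P^c_t$ satisfies (16), including the improvement, with $t^{-\nu/2}$ replaced by $o(1)\,t^{-(\nu+\kappa)/2}$. For small $t$ this follows from the uniform bounds. For $t$ bounded below it follows from the continuity in Lemma 2.

We solve (12) for even $v\in C([0,T];C^{-\eta})$, using the norm
$$\sup_{0<t\le T}\Big(\|v(t)\|_{-\eta}+t^{\eta/2}\|v(t)\|_\infty+t^{(\eta+\gamma)/2}\|v(t)\|_{\gamma,\theta}\Big).$$
Since $\gamma>\frac12+\kappa$ and $C^\gamma_\theta\subset C^{1/4}$, Lemma 1(b) defines every product in (12).

On bounded sets, each line of (12) at time $s$ has norm at most $s^{-a}$ times a function bounded in $L^p_t$. The same estimates show that each line is locally Lipschitz in $v$ and in the data. The exponents are as follows; line 2 uses $\|v^2\|_{\gamma,\theta}\lesssim\|v\|_\infty\|v\|_{\gamma,\theta}$.

| Line of (12) | Space | Order $\nu$ | Exponent $a$ |
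|---|---|---|---|
| 1 | $L^\infty$ | $0$ | $3\eta/2$ |
| 2 | $C^{-1/2-\kappa}_\theta$ | $\frac12+21\kappa$ | $\eta+\gamma/2$ |
| 3 | $C^{-3\kappa}_{1-\kappa}$ and $\operatorname{div}C^{-2\kappa}$ | $1+2\kappa$ | $(\eta+\gamma)/2$ |
| 4 | $C^{-1/2-4\kappa}_{1-\kappa}$ | $\frac32+3\kappa$ | $0$ |

For $a,a'<1-1/p$, Hölder's inequality gives
$$\int_0^t(t-s)^{-a'}s^{-a}|\ell(s)|\,ds\lesssim t^{1-a-a'-1/p}\|\ell\|_{L^p}.$$
In lines 1–3, the largest exponent $a'$ produced by (16) is $(\nu+\gamma)/2\le\frac34+O(\kappa)$. In line 4 the improved bound gives
$$a'=\tfrac12(\nu+\gamma-\theta)=1-\tfrac72\kappa .$$
This is the reason for the weight $\theta$. The exponent stays below $1-1/p$ even after the loss of $\kappa/2$ incurred when $c$ varies.

Since $\eta<\frac23$, every row satisfies
$$a<1,\qquad a+\nu/2<1+\eta/2,$$
with a margin that stays positive as $\kappa\to0$. Hence all three parts of the norm of the Duhamel integral gain a positive power of $T$.

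The mild equation is therefore a contraction on a ball, for $T\le t_*(R)$ and uniformly in $c$. The contraction depends continuously on the data and on $c$, and so does its fixed point. Finally, $E^{-1}\in C_tC^{1-\kappa}$ multiplies $C^{-\eta}$, which gives the claim for $u$. ∎

For $\varepsilon>0$, this construction gives the usual solution $u_\varepsilon$. All products are then ordinary products, and away from $t=0$ the right side of (12) is bounded in the dual of $H^1(D)$. So $v$ is a weak solution there, and the computation of Section 5.1 can be reversed.

The resulting $u$ solves (Φ) with the required boundary condition for $t>0$. It satisfies $\|u(t)\|_\infty\lesssim t^{-\eta/2}$ and tends to $u_0$ in $C^{-\eta}$. Since $3\eta/2<1$, it is a mild solution, and Gronwall's inequality gives uniqueness in this class.

### 5.4 Proof of Theorem B

By Lemma 5(c), the map $c\mapsto c/3-\bar M(c)$ is an increasing homeomorphism of $[0,\infty)$. Define a continuous path $b\mapsto(c(b),\mu(b))$ in $[0,\infty]\times\mathbb R$ as follows.

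- For $b\le0$, put $c(b)=0$ and $\mu(b)=b$.
- For $0<b<\infty$, let $c(b)$ solve $c/3-\bar M(c)=b$, and put $\mu(b)=0$.
- For $b=\infty$, put $c(b)=\infty$ and $\mu(b)=0$.

Put $\mathbf X_b=\mathbf X(c(b),\mu(b))$ and $T_b=\frac12t_*(\|\mathbf X_b\|+1)$. Let $u^b$ be the process on $[0,2T_b]$ given by Lemma 8. Neither depends on $\rho$. By Lemmas 7 and 8, $u_\varepsilon\to u^b$ whenever we can choose $c_\varepsilon\to c(b)$ so that the number $\mu$ in (10) tends to $\mu(b)$.

*Part 1.* Take $c_\varepsilon=\infty$ and $\mu=0$.

*Part 2.* Here $\beta=a_\rho+b_\varepsilon$, so Lemma 5(b) gives $M(\varepsilon,0)-\beta\to b$. If $b$ is finite, take $c_\varepsilon=c(b)$. Then
$$\mu\to b+\bar M(c(b))-c(b)/3=\mu(b).$$

If $b=\infty$, consider the continuous function $c\mapsto M(\varepsilon,c)-\beta-c/3$. For small $\varepsilon$ it is positive at $c=0$, and it tends to $-\infty$ as $c\to\infty$. Let $c_\varepsilon$ be a zero, so that $\mu=0$. By Lemma 5(c),
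$$M(\varepsilon,0)-\beta\le c_\varepsilon/3+Cc_\varepsilon^{1/4}.$$
This forces $c_\varepsilon\to\infty$, whatever the growth of $b_\varepsilon$.

*Part 3.* As $b'\to b$, we have $\mathbf X_{b'}\to\mathbf X_b$ and $T_{b'}\to T_b$ in probability. In particular $2T_{b'}\ge T_b$ with probability tending to one. Apply Lemma 8.

*Part 4.* Let $c=c(b)<\infty$, and let $Z^c,Z^\infty$ be the limiting linear solutions, with kernels $K^c,K^\infty$. For $0<t<T_b\wedge T_\infty$, both $u^b(t)-Z^c(t)$ and $u^\infty(t)-Z^\infty(t)$ are bounded functions.

Inside $D$, the Gaussian field $Z^c-Z^\infty$ has variance $\|K^c(z,\cdot)-K^\infty(z,\cdot)\|_2^2$. Let $z$ tend to an interior point $z_0$ of a face. Then $K^\infty(z,\cdot)\to0$ pointwise. By the proof of Lemma 5, $K^c(z_0,\cdot)$ equals $2K^\circ(z_0-\cdot)$ on the domain near $z_0$, up to an $L^2$ function. It is therefore not in $L^2$, and the variance tends to infinity by Fatou's lemma.

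So the local averages of $Z^c(t)-Z^\infty(t)$ are Gaussian variables with unbounded variances, and this field is almost surely not in $L^\infty(D)$. Applying this to all rational $t$ shows that $u^b\ne u^\infty$ almost surely. ∎
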